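\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bA}{{\bf A}}
\newcommand{\HA}{H_{\bf A}}
\newcommand{\DA}{D_{\bf A}}
\newcommand{\sps}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}

\title[Magnetic confinement of spin-$\frac12$ particles]
{On the magnetic confinement of spin-$\frac12$ particles in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast a magnetic field, without any symmetry, has to grow at
the boundary of a bounded planar domain $\Omega$ to make the Pauli operator
essentially self-adjoint. For smooth domains the critical field is
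$\frac32\operatorname{dist}(x,\partial\Omega)^{-2}$. This follows from an
integral test, sharp in both directions, which applies to finitely connected
domains with irregular boundary and has a counterpart for the Dirac operator.
\end{abstract}
\maketitle

\section{Introduction}

The Hamiltonian of a non-relativistic spin-$\frac12$ particle in a bounded
region $\Omega\subset\R^2$, exposed to a perpendicular magnetic field
$B=\partial_1A_2-\partial_2A_1$, is the Pauli operator
$$
\HA:=\DA^2=(-\ri\nabla-\bA)^2-\sigma_3B\quad\mbox{on}\ C_0^\infty(\Omega,\C^2).
$$
Here $\DA:={\boldsymbol\sigma}\cdot(-\ri\nabla-\bA)$ is the massless Dirac
operator and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The field is
said to confine the particle if $\HA$ is essentially self-adjoint, so that the
dynamics needs no boundary condition. We ask how fast $B$ has to grow, in terms
of $\delta(x):=\operatorname{dist}(x,\partial\Omega)$, for this to happen.

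For spinless particles, Colin de Verdi\`ere and Truc \cite{CT} proved that
$|B|\ge\delta^{-2}$ is enough. They combine the bound $(-\ri\nabla-\bA)^2\ge B$
with the Agmon estimates of \cite{NN09}. For one direction of the spin the
Zeeman term cancels this bound exactly, however strong the field is. For this
reason G.~and I.~Nenciu \cite{NN11} called the problem for spin $\frac12$ wide
open. Using partial waves, they proved confinement for radial fields on the unit
disc which satisfy, up to a logarithmic term, the two-sided bound
$$
\alpha\le\delta^2B\le\alpha\beta,\qquad\beta\ge1,\quad
2\alpha\ge\beta+\sqrt{\beta^2+3}.
$$
They also showed that the smallest value allowed here, $\alpha=\frac32$, cannot
be lowered. We know of no criterion for $\HA$ that covers non-radial fields,
other domains, or fields subject to a lower bound only. For the Dirac operator,
Nenciu, Nenciu and Obermeyer \cite{NNO} obtained confinement in general planar
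domains under the condition $B\ge\frac12\delta^{-2}$, with an optimal constant.
This does not decide the question for $\HA$, since the square of an essentially
self-adjoint operator need not be essentially self-adjoint.

Our starting point is an idea used by Mehringer \cite{Me}, following
\cite{MS}, to locate the essential spectrum of Pauli operators on $\R^2$ with
repulsive potentials. Write $\HA=d^*d\oplus dd^*$. The block $d^*d$ has no
useful lower bound, but it can be controlled by passing to its supersymmetric
partner $dd^*\ge2B$, while zero modes show where this control ends. We apply the
idea to deficiency elements. If $\psi\in L^2$ solves $(d^*d+1)\psi=0$, then
$d\psi$ solves the same equation for $dd^*$, and it is square integrable up to
one power of $\delta$. To reach the exact threshold we twist the inequality
$dd^*\ge2B$ with weights built from the Green function of $\Omega$. Weighted and
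twisted inequalities of this type, and the duality argument that goes with them,
come from the $L^2$ theory of $\bar\partial$ \cite{Ho,DF,OT,Be}. With
$\ell:=\ln(1/\delta)$, the outcome for smooth domains is the following:
\begin{itemize}
\item If $\delta^2B\ge\frac32-\frac1{2\ell}$ near the boundary, the particle is
confined. No symmetry and no upper bound on $B$ are needed.
\item If $0\le\delta^2B\le\frac32-\frac\kappa\ell$ near the boundary, with
$\kappa>\frac12$, the particle is never confined.
\item If $\delta^2B\to\infty$, confinement survives the addition of a slowly
varying repulsive potential $V$, as long as $|V|/2B$ stays away from $1$ from
below.
\end{itemize}
The first two claims are special cases of Theorems \ref{thm1} and \ref{thm2},
which give an integral test and require no regularity of $\partial\Omega$.
Theorem \ref{thm3} deals with arbitrary bounded open sets, also in higher even
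dimensions. The third claim is Theorem \ref{thm4}.

\medskip
{\it Plan of the article:} Section \ref{basic} collects the identities we need.
The results are stated and discussed in Section \ref{main}. Theorems \ref{thm1}
and \ref{thm2} are proved in Sections \ref{proof1} and \ref{proof2}, and
Theorems \ref{thm3} and \ref{thm4} in Section \ref{proof34}. The appendix
contains the estimates on the Green function.

\section{Basic properties of the Pauli and Dirac operators}\label{basic}

Let $\Omega\subset\R^2$ be bounded and open, and let
$\bA\in C^\infty(\Omega,\R^2)$. ``Near $\partial\Omega$'' means outside some
compact subset of $\Omega$. We write $f\asymp g$ if $f/g$ lies between two
positive constants. Norms are those of $L^2(\Omega)$. With $z=x_1+\ri x_2$ and
$\partial=\frac12(\partial_1-\ri\partial_2)$ we have
$$
\DA=\begin{pmatrix}0&d^*\\ d&0\end{pmatrix},\qquad
d=-2\ri\bar\partial-(A_1+\ri A_2),\qquad d^*=-2\ri\partial-(A_1-\ri A_2),
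$$
where $d$ and $d^*$ are regarded as differential expressions. Thus
$\HA=P_-\oplus P_+$ with
$$
P_-:=d^*d=(-\ri\nabla-\bA)^2-B,\qquad P_+:=dd^*=(-\ri\nabla-\bA)^2+B,
$$
both defined on $C_0^\infty(\Omega)$. The relation $[d,d^*]=2B$ gives
\begin{equation}\label{susy}
\|d^*v\|^2=\|dv\|^2+2\int B|v|^2
\end{equation}
for Lipschitz functions $v$ of compact support. This identity only requires
$\bA\in C^1$. Complex conjugation, together with $\bA\mapsto-\bA$, interchanges
$d$ and $-d^*$. We therefore state our results for positive fields only. The
critical block is then $P_-$.

We use the standard criteria \cite[Theorems X.1 and X.26]{RS}. A symmetric
differential operator $T$ on $C_0^\infty$ is essentially self-adjoint if, for
some $\mu>0$, the equations $T\Psi=\pm\ri\mu\Psi$ have no non-zero solution in
$L^2$. If $T+E\ge1$, it suffices to consider $(T+E)\Psi=0$. All such solutions
are smooth in our situation, by ellipticity.

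The cut-off functions $\theta_n:=\min\{1,(n\delta-1)_+\}$ have compact support,
equal $1$ for $\delta\ge2/n$, and satisfy $|\nabla\theta_n|\le2/\delta$.
Inserting them and using dominated convergence, we see that
\begin{equation}\label{green}
\sps{d^*\chi}{\psi}=\sps{\chi}{d\psi}
\end{equation}
for all smooth $\psi,\chi$ such that $|\chi||\psi|/\delta$, $|d^*\chi||\psi|$
and $|\chi||d\psi|$ are integrable. The next lemma is the usual Agmon argument,
cf.\ \cite{NN09,CT}.

\begin{lemma}\label{agmon}
Let $\Psi$ be a smooth solution of $\DA^2\Psi=W\Psi$, where $W:\Omega\to\C$ is
continuous. Then
\begin{equation}\label{ims}
\|\DA(h\Psi)\|^2=\int\big(|\nabla h|^2+h^2\re W\big)|\Psi|^2
\end{equation}
for every real Lipschitz function $h$ of compact support. Moreover:
\begin{itemize}
\item[a)] If $\Psi\in L^2$ and $\re W\le0$, then $\delta\DA\Psi\in L^2$.
\item[b)] Let $k\in\{1,2\}$, let $W$ be real and $\delta^{k-1}\Psi\in L^2$. If
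$$\|\DA(h\Psi)\|^2\ge\int(W+1+k^2\delta^{-2})h^2|\Psi|^2$$
for all such $h$, then $\Psi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $\Gamma:=[\DA,h]$ satisfies $|\Gamma\Psi|=|\nabla h||\Psi|$, and
$\DA(h^2\Psi)=h^2\DA\Psi+2h\Gamma\Psi$. Hence
$\re\sps{\DA(h^2\Psi)}{\DA\Psi}=\|\DA(h\Psi)\|^2-\|\Gamma\Psi\|^2$, which is
\eqref{ims}.

For a) take $h=\theta_n\delta$. Then $|\nabla h|\le3$, so that
$\|h\DA\Psi\|\le6\|\Psi\|$. For b) take $h=\theta_n\delta^k$. We have
$|\nabla h|\le kh/\delta$ where $\delta>2/n$, and $|\nabla h|\le4\delta^{k-1}$
elsewhere. Thus \eqref{ims} yields
$\|h\Psi\|^2\le16\int_{\{\delta\le2/n\}}|\delta^{k-1}\Psi|^2\to0$.
\end{proof}

\begin{remark}\label{easy}
If $V$ is smooth and real, and $2B+V\ge\delta^{-2}$ near $\partial\Omega$, then
$P_++V$ is essentially self-adjoint. Indeed, choose $E$ with
$2B+V+E\ge1+\delta^{-2}$ on $\Omega$. Then apply \eqref{susy} and Lemma
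\ref{agmon}\,b) with $k=1$, $W=-V-E$ and $\Psi=(0,\chi)^{\rm T}$.
\end{remark}

The twisted form of $dd^*\ge2B$ reads as follows.

\begin{lemma}\label{twist}
Let $v$ be Lipschitz with compact support. Let $h>0$ and $s$ be real
$C^2$-functions on a neighbourhood of that support. Then
$$
2\int(B+\Delta\ln h+\Delta s)\,h^2|v|^2\le\int h^2\big(|d^*v|+|\nabla s||v|\big)^2 .
$$
The same holds with $(d^*,B)$ replaced by $(d,-B)$.
\end{lemma}

\begin{proof}
Put $\Phi=\ln h+s$. Adding $(-\partial_2\Phi,\partial_1\Phi)$ to $\bA$ changes
$B$ into $B+\Delta\Phi$ and $d^*$ into $d^*+2\ri\partial\Phi$. We apply
\eqref{susy} with this potential to $hv$, and note that
$$
(d^*+2\ri\partial\Phi)(hv)=h\big(d^*v+2\ri(\partial s)v\big),\qquad
|2\partial s|=|\nabla s|.
$$
The last claim follows by complex conjugation.
\end{proof}

\section{Main results}\label{main}

\begin{definition}
A bounded domain $\Omega\subset\R^2$ is admissible if it is finitely connected
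and no component of its complement is a single point.
\end{definition}

Slits and fractal boundary curves are allowed. For admissible $\Omega$ we fix a
Green function $G>0$ of the Laplacian, with an arbitrary pole, and set
$\lambda:=|\nabla G|/G$. By Lemma \ref{koebe} in the appendix, $G$ tends to $0$
at $\partial\Omega$, and
\begin{equation}\label{geom}
\lambda\asymp1/\delta,\qquad\big|\nabla\ln|\nabla G|\big|\le C\lambda
\qquad\mbox{near}\ \partial\Omega.
\end{equation}
In that region $G$ and $\ln|\nabla G|=\ln|2\partial G|$ are harmonic. In
particular, for $F\in C^2$,
\begin{equation}\label{lap}
\Delta F(G)=F''(G)|\nabla G|^2,\qquad\Delta(-\ln G)=|\nabla\ln G|^2=\lambda^2 .
\end{equation}

We compare $B$ with fields of the form $b(G)|\nabla G|^2$, where
$b:(0,1]\to[0,\infty)$ is continuous. We call such a $b$ a \emph{profile} and
define
$$
\phi_b(t):=\int_t^1(r-t)\,b(r)\,\rd r,\qquad
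I_k(b):=\int_0^1t^{2k-2}e^{2\phi_b(t)}\,\rd t\quad(k=1,2).
$$
The function $\phi_b$ is non-negative and non-increasing, and $\phi_b''=b$.

\begin{theorem}\label{thm1}
Let $\Omega$ be admissible. Assume that there are a profile $b$ and a bounded
function $\eta\in C^2(\Omega,\R)$ with
\begin{equation}\label{lower}
B+\Delta\eta\ \ge\ b(G)|\nabla G|^2\qquad\mbox{near}\ \partial\Omega .
\end{equation}
\begin{itemize}
\item[a)] If $I_2(b)=\infty$, then $P_-$ is essentially self-adjoint. So is
$\HA$ if, in addition, $2B\ge\delta^{-2}$ near $\partial\Omega$.
\item[b)] If $I_1(b)=\infty$, then $\DA$ is essentially self-adjoint.
\end{itemize}
\end{theorem}

The test cannot be improved for any admissible domain or any profile. In fact,
if the integral converges, every field between $0$ and the comparison field fails
to confine.

\begin{theorem}\label{thm2}
Let $\Omega$ be admissible. Assume that there are a profile $b$ and a bounded
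function $\eta\in C^2(\Omega,\R)$ with
\begin{equation}\label{upper}
0\ \le\ B+\Delta\eta\ \le\ b(G)|\nabla G|^2\qquad\mbox{near}\ \partial\Omega .
\end{equation}
\begin{itemize}
\item[a)] If $I_2(b)<\infty$, then $P_-$ and $\HA$ have infinite deficiency
indices.
\item[b)] If $I_1(b)<\infty$, then $\DA$ has infinite deficiency indices.
\end{itemize}
\end{theorem}

For $b(t)=c/t^2$ the comparison field is $c\lambda^2$, and $I_k(b)=\infty$ if and
only if $c\ge k-\frac12$. Hence, in every admissible domain, the critical field
is $\frac32\lambda^2$ for $P_-$ and $\frac12\lambda^2$ for $\DA$.

\begin{remark}
On the unit disc we may take $G=-\ln|x|$. Every radial field $B\ge0$ is then a
comparison field near the boundary. If $\Phi$ is a radial solution of
$\Delta\Phi=B$, we conclude that $P_-$ is essentially self-adjoint if and only if
$\int^1(1-r)^2e^{2\Phi(r)}\rd r=\infty$. In that case the same is true for every
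field, radial or not, that dominates $B$.
\end{remark}

\begin{remark}
The function $\eta$ allows for large oscillations. For example, let
$B=\frac32\lambda^2-\Delta\sin(1/G)$ near $\partial\Omega$. Then $P_-$ is
essentially self-adjoint, although $\delta^2B$ is unbounded in both directions.
\end{remark}

With a larger constant, no assumption on the open set is needed, and the argument
works in every even dimension. For $\Omega\subset\R^{2m}=\C^m$ and
$\varphi\in C^\infty(\Omega,\R)$, let $\bA^\varphi$ be the vector potential with
$A_{2j-1}=-\partial\varphi/\partial x_{2j}$ and
$A_{2j}=\partial\varphi/\partial x_{2j-1}$. Its field is described by the
Hermitian matrix $\mathcal B_{jl}:=4\,\partial^2\varphi/\partial\bar z_j\partial z_l$.
In this setting $\DA$ denotes the Dirac operator on $\C^{2^m}$-valued functions,
and $\HA:=\DA^2$.

\begin{theorem}\label{thm3}
Let $\Omega\subset\R^2$ be bounded and open. If $B\ge2\delta^{-2}$ near
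$\partial\Omega$, then $\HA$ and $\DA$ are essentially self-adjoint. The same
holds for bounded open $\Omega\subset\R^{2m}$ and $\bA=\bA^\varphi$, provided
that $\mathcal B\ge2\delta^{-2}$ near $\partial\Omega$.
\end{theorem}

On the unit ball of $\R^{2m}$ one can take $\varphi=2/(1-|x|^2)$. The second
statement is a partial answer to the question, raised in \cite{NNO}, of magnetic
confinement in dimensions above two.

Next we add a repulsive electric potential. Condition \eqref{v3} below is the one
under which the spectrum on $\R^2$ is shown to be discrete in
\cite[Theorem 1]{Me}.

\begin{theorem}\label{thm4}
Let $\Omega\subset\R^2$ be bounded and open, and let $V\in C^\infty(\Omega,\R)$.
Assume that
\begin{eqnarray}
&&\delta^2B\longrightarrow\infty\quad\mbox{as}\ \delta\to0,\label{v1}\\
&&V\le-1\quad\mbox{and}\quad|\nabla V|\le C|V|/\delta\quad\mbox{near}\ \partial\Omega,\label{v2}\\
&&\limsup_{\delta\to0}\frac{|V|}{2B}<1.\label{v3}
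\end{eqnarray}
Then $\HA+V$ is essentially self-adjoint.
\end{theorem}

\begin{remark}
This covers particles with an anomalous gyromagnetic ratio $g\in(2,6)$, such as
the electron. If \eqref{v1} holds and $|\nabla B|\le CB/\delta$ near
$\partial\Omega$, then $(-\ri\nabla-\bA)^2-\frac g2\sigma_3B$ is essentially
self-adjoint. For the first block use Theorem \ref{thm4} with
$V=-\frac{g-2}2B$, and for the second use Remark \ref{easy}.
\end{remark}

We now translate Theorems \ref{thm1} and \ref{thm2} into conditions on
$\delta^2B$. Let $\Omega$ be a bounded domain with smooth boundary. By boundary
regularity and Hopf's lemma, $G/\delta$ is smooth and positive up to
$\partial\Omega$. Hence $\delta\lambda=1+O(\delta)$ and $\ln(1/G)=\ell+O(1)$. For
fixed $\kappa$ and large $K$, the function $\delta^{-2}(k-\frac12-\kappa/\ell)$
therefore lies, near $\partial\Omega$, between the comparison fields of two
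profiles given for small $t$ by
$$
b_\pm(t)=\frac1{t^2}\Big(k-\frac12-\frac{\kappa}{\ln(1/t)}\pm\frac K{\ln^2(1/t)}\Big).
$$
Both satisfy $\phi_{b_\pm}(t)=(k-\frac12)\ln\frac1t-\kappa\ln\ln\frac1t+O(1)$ as
$t\to0$. Thus $I_k(b_\pm)=\infty$ if and only if $\kappa\le\frac12$. Taking
$\eta=0$, we arrive at the following.

\begin{corollary}\label{cor}
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary, and let
$\kappa>\frac12$. Then, with all inequalities understood near $\partial\Omega$:
\begin{itemize}
\item[a)] $\HA$ is essentially self-adjoint if $\delta^2B\ge\frac32-\frac1{2\ell}$,
\item[b)] $\HA$ is not essentially self-adjoint if $0\le\delta^2B\le\frac32-\frac\kappa\ell$,
\item[c)] $\DA$ is essentially self-adjoint if $\delta^2B\ge\frac12-\frac1{2\ell}$,
\item[d)] $\DA$ is not essentially self-adjoint if $0\le\delta^2B\le\frac12-\frac\kappa\ell$.
\end{itemize}
\end{corollary}

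\begin{remark}
In the arXiv version of \cite{NN11}, Theorem 1 has the coefficient $\frac13$ in
place of $\frac12$ in a), and part (iii) of that theorem states that $\frac13$ is
optimal. Corollary \ref{cor} corrects this statement. As a check, take
$B=\delta^{-2}(\frac32-\kappa/\ell)$ on the disc. Each partial wave has the
potential $\delta^{-2}(\frac34-2\kappa/\ell+O(\ell^{-2}))$. Here the square of the
vector potential contributes $-3\kappa/\ell$, and the Zeeman term contributes
$+\kappa/\ell$. The limit point case occurs exactly for $2\kappa\le1$.
\end{remark}

Two points remain open. The best constant in Theorem \ref{thm3} for arbitrary
planar open sets lies in $[\frac32,2]$, and we do not determine it. Also, for
irregular domains we do not know the sharp condition for the block $P_+$, which
is why Theorem \ref{thm1}\,a) has an additional assumption for $\HA$.

\section{Proof of Theorem \ref{thm1}}\label{proof1}

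The main step shows that a function on which $d^*$ acts in $L^2$ cannot have a
moderate singularity at the boundary: it has to decay there.

\begin{lemma}\label{gain}
Assume \eqref{lower} and $I_k(b)=\infty$ for some $k\in\{1,2\}$. If
$\chi\in C^\infty(\Omega)$ satisfies $\delta^{k-1}\chi\in L^2$ and
$d^*\chi\in L^2$, then $\chi/\delta\in L^2$.
\end{lemma}

\begin{proof}
Subtracting a constant, we may assume $\eta\le0$. Fix an integer $N\ge1$ such that
\eqref{geom}--\eqref{lower} hold on $\{G<2^{1-N}\}$. We work on this set, and put
$f:=d^*\chi$ and $s:=-\ln G$.

\emph{The weight.} Let $\omega:=G^{1/2}|\nabla G|^{-k}$. By \eqref{geom} and
\eqref{lap},
$$
\Delta\ln\omega=-\tfrac12\lambda^2,\qquad|\nabla\ln\omega|\le C_1\lambda
$$
for some $C_1\ge1$. We set $\tau:=1/(4C_1^2)$ and, for $0<\varepsilon<\frac12$,
$$
p:=\frac1{1+(\varepsilon/\omega)^\tau},\qquad
b_\varepsilon(r):=b(r)\min\{1,(2-r/\varepsilon)_+\},\qquad
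h:=e^{\eta-\phi_{b_\varepsilon}(G)}\,p^{1/\tau}.
$$
Then $0<p<1$ and $h^2\le p$. As $\varepsilon\to0$ we have $p\to1$ and
$h\to e^\eta$ pointwise. Since
$\phi_b-\phi_{b_\varepsilon}\le\int_\varepsilon^1rb(r)\,\rd r$ and
$p^{1/\tau}\le\omega/\varepsilon$, we also have
\begin{equation}\label{hbound}
h\le C_\varepsilon\,e^{-\phi_b(G)}\,\omega .
\end{equation}
The chain rule gives
$$
\tfrac1\tau\Delta\ln p=(1-p)\Delta\ln\omega-\tau p(1-p)|\nabla\ln\omega|^2
\ge\big(-\tfrac12+\tfrac p4\big)\lambda^2 .
$$
By \eqref{lap} and \eqref{lower},
$\Delta\phi_{b_\varepsilon}(G)=b_\varepsilon(G)|\nabla G|^2\le B+\Delta\eta$.
As $\Delta s=\lambda^2$, it follows that
\begin{equation}\label{positive}
2(B+\Delta\ln h+\Delta s)\ge\big(1+\tfrac p2\big)\lambda^2 .
\end{equation}

\emph{The cut-off.} For $n\ge N+2$ let $\vartheta_n$ be the continuous, piecewise
linear function of $G$ which equals $1$ on $M_n:=\{2^{-n}\le G\le2^{-N-1}\}$ and
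vanishes outside $\{2^{-n-1}<G<2^{-N}\}$. Write
$\Lambda_j:=\{2^{-j-1}<G<2^{-j}\}$. On $\Lambda_n\cup\Lambda_N$ we have
$|\nabla\vartheta_n|\le2\lambda$. We apply Lemma \ref{twist} to
$v=\vartheta_n\chi$. By \eqref{positive} the integrand on the left is
non-negative, so that
$$
\int_{M_n}\big(1+\tfrac p2\big)\lambda^2h^2|\chi|^2
\le\int_{M_n}h^2\big(|f|+\lambda|\chi|\big)^2
+\int_{\Lambda_n\cup\Lambda_N}h^2\big(|f|+3\lambda|\chi|\big)^2 .
$$
On $M_n$ we use
$(|f|+\lambda|\chi|)^2\le(1+\frac p4)\lambda^2|\chi|^2+(1+\frac4p)|f|^2$ and
$h^2(1+\frac4p)\le5$. Since $h\le1$, we obtain
\begin{equation}\label{key}
\frac14\int_{M_n}p\lambda^2h^2|\chi|^2\le5\|f\|^2
+18\int_{\Lambda_N}\lambda^2|\chi|^2+18\int_{\Lambda_n}\lambda^2h^2|\chi|^2 .
\end{equation}

\emph{The limits.} We have $\omega^2\lambda^2=G^{1-2k}\lambda^{2-2k}$. By
\eqref{hbound}, \eqref{geom} and the monotonicity of $\phi_b$, the last integral
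in \eqref{key} is at most $C'_\varepsilon m_n/a_n$, where
$$
m_n:=\int_{\Lambda_n}|\delta^{k-1}\chi|^2,\qquad
a_n:=2^{-n(2k-1)}e^{2\phi_b(2^{-n})} .
$$
The sets $\Lambda_n$ are disjoint, so $\sum m_n<\infty$. On the other hand,
$$
\int_{2^{-n}}^{2^{1-n}}t^{2k-2}e^{2\phi_b(t)}\,\rd t\le4a_n,
$$
so $\sum a_n=\infty$. Hence $m_n/a_n\to0$ along a subsequence, and \eqref{key}
gives
$$
\int_{\{G\le2^{-N-1}\}}p\lambda^2h^2|\chi|^2
\le20\|f\|^2+72\int_{\Lambda_N}\lambda^2|\chi|^2 .
$$
The right-hand side is finite and independent of $\varepsilon$. By Fatou's lemma,
$e^\eta\lambda\chi$ is square integrable near $\partial\Omega$. Since $\eta$ is
bounded and $\lambda\asymp1/\delta$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
a) Let $\psi\in L^2$ solve $(d^*d+1)\psi=0$, and put $\chi:=d\psi$. Then
$d^*\chi=-\psi\in L^2$. Lemma \ref{agmon}\,a), applied to $(\psi,0)^{\rm T}$,
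gives $\delta\chi\in L^2$. By Lemma \ref{gain} with $k=2$ we have
$\chi/\delta\in L^2$. Thus \eqref{green} applies and yields
$$
\|\chi\|^2=\sps{\chi}{d\psi}=\sps{d^*\chi}{\psi}=-\|\psi\|^2 .
$$
Hence $\psi=0$, and $P_-$ is essentially self-adjoint. The claim for $\HA$ follows
from Remark \ref{easy}.

b) Let $\psi,\chi\in L^2$ satisfy $d^*\chi=\pm\ri\psi$ and $d\psi=\pm\ri\chi$.
Lemma \ref{gain} with $k=1$ gives $\chi/\delta\in L^2$. Now \eqref{green} reads
$\|\psi\|^2=-\|\chi\|^2$, so that $\psi=\chi=0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{proof2}

We show that $d^*$ has zero modes of precisely the growth that Lemma \ref{gain}
excludes. They are obtained from Lemma \ref{twist} by duality.

\begin{lemma}\label{solve}
Let $\Omega$ be admissible. Let $a:\Omega\to(0,\infty)$ be continuous and bounded,
and let $h\in C^2(\Omega)$ be positive. Assume that
$2(B+\Delta\ln h)\ge(a-1)\lambda^2$ near $\partial\Omega$. Then
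\begin{equation}\label{apriori}
\int a\,\delta^{-2}h^2|v|^2\le C\int a^{-1}h^2|d^*v|^2,\qquad v\in C_0^\infty(\Omega).
\end{equation}
Moreover, if $a^{-1/2}h^{-1}\delta g\in L^2$, the equation $du=g$ has a solution
with $a^{1/2}h^{-1}u\in L^2$. Both statements remain true if $d$ and $d^*$ are
interchanged and $B$ is replaced by $-B$.
\end{lemma}

\begin{proof}
Choose $s\in C^\infty(\Omega,\R)$ with $s=-\ln G$ near $\partial\Omega$. By
\eqref{geom} and \eqref{lap}, we have $|\nabla s|\le C_2/\delta$ on $\Omega$, and
there is $c_0>0$ such that
\begin{equation}\label{global}
2(B+\Delta\ln h+\Delta s)\ge|\nabla s|^2+2c_0\,a\,\delta^{-2}
\end{equation}
near $\partial\Omega$. Replacing $h$ by $he^{K|x|^2}$ adds $8K$ to the left-hand
side and affects \eqref{apriori} only through the constant. We may therefore
assume that \eqref{global} holds on all of $\Omega$. Now \eqref{apriori} follows
from Lemma \ref{twist}, the inequality
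$$
2|d^*v||\nabla s||v|\le c_0a\delta^{-2}|v|^2+C_2^2(c_0a)^{-1}|d^*v|^2,
$$
and the boundedness of $a$.

By \eqref{apriori}, the functional $a^{-1/2}h\,d^*v\mapsto\sps gv$ is well defined
and bounded. Hence there is $w\in L^2$ with $\sps gv=\sps{w}{a^{-1/2}h\,d^*v}$ for
all $v\in C_0^\infty(\Omega)$, and $u:=a^{-1/2}hw$ is the required solution. The
last claim is proved in the same way.
\end{proof}

\begin{lemma}\label{modes}
Assume \eqref{upper} and $I_k(b)<\infty$ for some $k\in\{1,2\}$. Then the space
$$
\mathcal K:=\{\chi\in C^\infty(\Omega)\,|\,d^*\chi=0,\ \delta^{k-1}\chi\in L^2\}
$$
has infinite dimension.
\end{lemma}

\begin{proof}
Let $a_0(t):=t^{2k-1}e^{2\phi_b(t)}$. Since $\phi_b$ is non-increasing,
$$
a_0(t)\le8\int_{t/2}^tr^{2k-2}e^{2\phi_b(r)}\,\rd r\le8I_k(b).
$$
The profile $\tilde b(t):=a_0(t)/(2t^2)$ has a bounded potential, because
$$
\phi_{\tilde b}(t)\le\int_0^1r\,\tilde b(r)\,\rd r=\tfrac12I_k(b).
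$$
Near $\partial\Omega$ we define $a:=a_0(G)$ and
$$
\ln h:=-\eta+\phi_b(G)+\phi_{\tilde b}(G)+\tfrac12\ln G+(k-1)\ln|\nabla G| .
$$
We extend $a$ and $h$ to positive functions on $\Omega$ of class $C^0$ and $C^2$,
respectively. By \eqref{lap} and \eqref{upper}, near $\partial\Omega$,
$$
2(-B+\Delta\ln h)=2\big(b(G)|\nabla G|^2-B-\Delta\eta\big)+(a-1)\lambda^2
\ge(a-1)\lambda^2 .
$$
Furthermore, $ah^{-2}\asymp(G/|\nabla G|)^{2k-2}\asymp\delta^{2k-2}$ there. By
Lemma \ref{solve}, for every $g\in C_0^\infty(\Omega)$ the equation $d^*u=g$ has a
solution with $\delta^{k-1}u\in L^2$. This solution is smooth by ellipticity.

Fix $z_0\in\Omega$. On a small disc around $z_0$, solve
$-2\ri\partial w=A_1-\ri A_2$, so that $d^*e^w=0$. Cutting off $e^w$, we obtain
$\chi_0\in C_0^\infty(\Omega)$ with $\chi_0(z_0)\ne0$ and $d^*\chi_0=0$ near $z_0$.
Then $g:=d^*\chi_0/(\bar z-\bar z_0)$ belongs to $C_0^\infty(\Omega)$. Let $u$ be
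the corresponding solution and put
$$
\chi:=\chi_0-(\bar z-\bar z_0)u .
$$
Since $d^*$ commutes with multiplication by $\bar z$, we have $\chi\in\mathcal K$.
Moreover, $\chi(z_0)\ne0$. The functions $\bar z^j\chi$, $j\ge0$, are thus
linearly independent elements of $\mathcal K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The two deficiency indices of $P_-$ agree because $P_-\ge0$. Those of $\DA$ agree
because $\sigma_3\DA\sigma_3=-\DA$. In each case it therefore suffices to find an
infinite-dimensional subspace of the domain of the adjoint which meets the domain
of the closure only in $0$. By the lower bound in \eqref{upper}, Lemma \ref{solve}
applies with $a=1$ and $h=e^\eta$.

a) Let $\chi_1,\chi_2,\dots$ be linearly independent elements of $\mathcal K$, with
$k=2$. Since $\delta\chi_j\in L^2$, Lemma \ref{solve} provides $\psi_j\in L^2$ with
$d\psi_j=\chi_j$. Every non-trivial finite linear combination $\psi$ of the
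$\psi_j$ satisfies $d^*d\psi=0$ and $d\psi\ne0$. Suppose that $\psi$ lies in the
domain of the closure of $P_-$. Then there are $v_n\in C_0^\infty(\Omega)$ with
$v_n\to\psi$ and $P_-v_n\to0$. Hence $\|dv_n\|^2=\sps{v_n}{P_-v_n}\to0$, so that
$d\psi=0$, a contradiction. The claim for $\HA=P_-\oplus P_+$ follows.

b) Let $\chi\in\mathcal K$, with $k=1$. Then $(0,\chi)^{\rm T}$ lies in the kernel
of the adjoint of $\DA$. If it lies in the domain of the closure, there are
$v_n\in C_0^\infty(\Omega)$ with $v_n\to\chi$ and $d^*v_n\to0$. By \eqref{apriori}
we have $\|v_n\|\le C\|d^*v_n\|$, and therefore $\chi=0$.
\end{proof}

\section{Proofs of Theorems \ref{thm3} and \ref{thm4}}\label{proof34}

\begin{proof}[Proof of Theorem \ref{thm3}]
We realize the spinor space as the exterior algebra of $\C^m$. Let $e_j^*$ be
exterior multiplication by the $j$-th basis vector, and let $e_j$ be its adjoint.
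With $\Pi=-\ri\nabla-\bA$ and $d_j:=\Pi_{2j-1}+\ri\Pi_{2j}$, the Dirac operator is
$$
\DA=\sum_{j=1}^m(e_j^*d_j+e_jd_j^*).
$$
It interchanges spinors of even and odd degree, and the proof of Lemma \ref{agmon}
applies to it without change. For $\bA=\bA^\varphi$ we have $[d_j,d_l]=0$ and
$[d_j,d_l^*]=2\mathcal B_{jl}$. For $m=1$ this holds for every $\bA$, with
$\mathcal B=B$. Therefore
$$
\DA^2=\sum_jd_j^*d_j+2\sum_{j,l}\mathcal B_{jl}\,e_j^*e_l .
$$
On spinors of degree $q$, the eigenvalues of $\sum\mathcal B_{jl}e_j^*e_l$ are sums
of $q$ eigenvalues of $\mathcal B$. Hence there is $E\ge1$ such that
$$
\|\DA v\|^2\ge\int(4\delta^{-2}+1-E)|v|^2
$$
for all compactly supported Lipschitz spinors $v$ of odd degree.

Let $\Psi\in L^2$ solve $(\DA^2+E)\Psi=0$. Its even and odd parts $\Psi_{\rm e}$
and $\Psi_{\rm o}$ solve the same equation, and so does $\DA\Psi_{\rm e}$. Both
$\Psi_{\rm o}$ and $\DA\Psi_{\rm e}$ are odd. By Lemma \ref{agmon}\,a), both are
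square integrable after multiplication by $\delta$. By Lemma \ref{agmon}\,b) with
$k=2$ and $W=-E$, both vanish. Then also $E\Psi_{\rm e}=-\DA^2\Psi_{\rm e}=0$. Thus
$\HA$ is essentially self-adjoint. So is $\DA$, since $\DA\Psi=\pm\ri\sqrt E\,\Psi$
implies $(\DA^2+E)\Psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By \eqref{v1} and \eqref{v3} we have $2B+V\ge\delta^{-2}$ near $\partial\Omega$.
Hence $P_++V$ is covered by Remark \ref{easy}, and it remains to treat $P_-+V$.

Changing $V$ on a compact set is a bounded perturbation. We may therefore assume
that $U:=-V\ge1$ and $|\nabla U|\le CU/\delta$ on all of $\Omega$. Choose
$\alpha\in(0,1)$ with $U\le2\alpha^2B$ near $\partial\Omega$, and $\mu\in(0,1)$ with
$(1+\mu)\alpha<1$. Let $\psi\in L^2$ solve
$$
d^*d\psi=W\psi,\qquad W:=U\pm\ri\mu,
$$
and put $\chi:=d\psi$ and $\xi:=U^{-1/2}\chi$. For $h=\theta_n\delta U^{-1/2}$, the
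functions $|\nabla h|$ and $h^2U$ are bounded uniformly in $n$. Hence \eqref{ims}
shows that $\delta\xi\in L^2$.

Let $\rho\ge0$ be a Lipschitz function with compact support in the region where
$U\le2\alpha^2B$. We set
$$
X:=\|\rho\sqrt{2B}\,\xi\|,\qquad Y:=\|\rho\,U^{1/2}\psi\|,\qquad
Z:=\big\|(|\nabla\rho|+\rho/\delta)\,\xi\big\| .
$$
We have $d^*\chi=W\psi$ and $|W|\le(1+\mu)U$. Thus \eqref{susy} gives
$$
X\le\|d^*(\rho\,U^{-1/2}\chi)\|\le(1+\mu)Y+C_3Z .
$$
On the other hand,
$$
Y^2=\re\sps{d(\rho^2\psi)}{\chi}\le\|\rho\chi\|^2+2\int\rho|\nabla\rho||\psi||\chi|
\le\alpha^2X^2+2YZ,
$$
so that $Y\le\alpha X+2Z$. Since $(1+\mu)\alpha<1$, the two estimates imply
\begin{equation}\label{xyz}
X+Y\le C_4Z,
\end{equation}
where $C_4$ does not depend on $\rho$.

By \eqref{v1} there is $\delta_0>0$ such that $U\le2\alpha^2B$ and
$2\delta^2B\ge(6C_4)^2$ for $\delta\le\delta_0$. We insert
$$
\rho=\theta_n\,\zeta\,\min\{1,\delta/\varepsilon\}^2,\qquad
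\zeta:=\min\{1,(2-2\delta/\delta_0)_+\} .
$$
For this choice,
$$
Z\le3\|\rho\xi/\delta\|+\big\||\nabla\zeta|\xi\big\|
+2\varepsilon^{-2}\|\delta\xi\|_{L^2(\{\delta\le2/n\})},
$$
and $3C_4\|\rho\xi/\delta\|\le X/2$. We absorb this term in \eqref{xyz}, let
$n\to\infty$, and then let $\varepsilon\to0$. It follows that $\sqrt B\,\xi$ and
$U^{1/2}\psi$ are square integrable near $\partial\Omega$. Consequently $\chi$,
$\xi/\delta$ and $U^{1/2}\psi$ belong to $L^2$. Since
$|\chi||\psi|/\delta=|\xi/\delta|\,|U^{1/2}\psi|$, formula \eqref{green} applies and
gives $\sps{W\psi}{\psi}=\|\chi\|^2$. Taking imaginary parts, we find $\psi=0$.
\end{proof}

\appendix
\section{Estimates on the Green function}

\begin{lemma}\label{koebe}
Let $\Omega$ be admissible. Then $G(x)\to0$ as $\delta(x)\to0$, and \eqref{geom}
holds.
\end{lemma}

\begin{proof}
There is a conformal map $F$ of $\Omega$ onto a bounded domain $\Omega_1$ whose
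boundary consists of finitely many disjoint analytic Jordan curves
\cite[Chapter 6, Section 5]{Ah}. We have $G=G_1\circ F$, where $G_1$ is a Green
function of $\Omega_1$. The function $G_1$ vanishes on $\partial\Omega_1$ and
extends harmonically across it. By Hopf's lemma its gradient does not vanish
there. Denoting by $\delta_1$ the distance to $\partial\Omega_1$, we thus have
$$
G_1\asymp\delta_1,\qquad|\nabla G_1|\asymp1,\qquad
\big|\nabla\ln|\nabla G_1|\big|\le C\qquad\mbox{near}\ \partial\Omega_1 .
$$
Since $F$ is a homeomorphism, $\delta\to0$ if and only if $\delta_1\circ F\to0$.
This proves the first claim.

We apply Koebe's one-quarter theorem to $F$ and $F^{-1}$, and Bieberbach's bound on
the second Taylor coefficient to $F$, on maximal inscribed discs
\cite[Chapter 1]{Po}. This gives
$$
\frac14\le\frac{\delta\,|F'|}{\delta_1\circ F}\le4,\qquad
\Big|\frac{F''}{F'}\Big|\le\frac4\delta .
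$$
Now $|\nabla G|=|F'|\,\big(|\nabla G_1|\circ F\big)$. Near $\partial\Omega$ we
conclude that $\lambda\asymp|F'|/(\delta_1\circ F)\asymp1/\delta$, and that
$\big|\nabla\ln|\nabla G|\big|\le|F''/F'|+C|F'|\le C'/\delta$.
\end{proof}

\end{document}
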